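\documentclass{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\gps}{{\sc GPS}}

\title{Precedence-constrained Scheduling of Malleable Jobs\\ without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Malleable jobs with precedence constraints and concave processing functions can be scheduled
preemptively within a factor $2+\epsilon$ of the minimum makespan, and within $1+\epsilon$ if the
processing functions are power functions with a common exponent. Makarychev and Panigrahi proved this
by solving and rounding a linear program. We give a short, elementary proof that has neither a
relaxation nor a rounding step. The algorithm repeatedly finds a longest chain and shifts a small share
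of the machines to it. Every iteration produces a feasible schedule, and one telescoping sum shows that
these schedules are good on average.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Graham~\cite{Graham66} showed that list scheduling is a 2-approximation for the makespan of
precedence-constrained jobs on identical machines, and Svensson~\cite{Svensson11} showed that no
smaller constant is achievable under a variant of the Unique Games Conjecture. Makarychev and
Panigrahi~\cite{MP14} obtained essentially the same factor for {\em malleable} jobs, which can use
many machines at once. This note gives a simpler proof of their theorem.

We use their model, the {\em generalized precedence-constrained scheduling} (\gps) problem.
There are $m$ machines and a directed acyclic graph $G=(J,E)$ on $n$ jobs. Job $j$ has a size $s_j>0$
and a {\em processing function} $p_j$; on $z$ machines it is processed at rate $p_j(z)$.
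A schedule gives $A_t(j)\ge 0$ machines to job $j$ at time $t$, and the job finishes at the first
time $F_j$ with $\int_0^{F_j}p_j(A_t(j))\,dt=s_j$. The schedule is feasible if every job finishes and
it obeys the following.
\begin{itemize}
\item {\em Capacity constraints}: $\sum_{j\in J}A_t(j)\le m$ for all $t$.
\item {\em Precedence constraints}: if $(i,j)\in E$, then $A_t(j)=0$ for $t<F_i$.
\end{itemize}
We want to minimize the {\em makespan} $\max_j F_j$. A {\em chain} is the set of jobs on a directed
path of $G$. An {\em antichain} is a set of jobs no two of which lie on a common chain.

\medskip
\noindent
{\bf Processing Functions.}
Each $p_j:[0,m]\to\mathbb{R}_{\ge0}$ is non-decreasing and concave, with $p_j(0)=0$.
We assume $p_j(m)>0$, since otherwise $j$ cannot finish. By concavity, $p_j(z)>0$ for all $z>0$.

\medskip
\noindent
{\bf Preemption and Integrality.}
As in~\cite{MP14}, allocations may be fractional and may change at any time. If the $p_j$ are given
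only at integers, we interpolate linearly. Time sharing then makes our schedule integral at no cost
(Appendix~\ref{ap:impl}).

\medskip
\noindent
{\bf Our Results.}
We prove both approximation guarantees of~\cite{MP14}. Throughout, $0<\epsilon\le1$.

\begin{theorem}
\label{thm:concave}
There is a deterministic $(2+\epsilon)$-approximation algorithm for the \gps\ problem with concave
processing functions. It performs $O(\epsilon^{-2}\,n\log 2n)$ longest path computations in $G$,
evaluating each $p_j$ once per computation.
\end{theorem}

\begin{theorem}
\label{thm:power}
If $p_j(z)=c_jz^{\gamma}$ for a common exponent $\gamma\in[0,1]$, then the same algorithm is a
$(1+\epsilon)$-approximation.
\end{theorem}

The proof gives slightly more than was shown in~\cite{MP14}. Our schedule runs each job without
interruption on a fixed (fractional) number of machines, although it is compared with the best
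preemptive schedule.

\medskip
\noindent
{\bf Our Techniques.}
The proof in~\cite{MP14} discretizes the possible allocations, solves a linear program, and averages
the solution into one allocation per job. These allocations may overload the machines, so they are
rescaled whenever a job finishes. A potential function on the remaining work bounds the resulting
delay, and a second potential function handles power functions.

We only consider allocations in which every antichain gets at most $m$ machines in total. Then no job
ever waits for a machine, and the makespan is simply the length of a longest chain. Shifting a small
share of the machines to that chain preserves the antichain condition, because a chain meets an
antichain at most once. We repeat this step and keep the best schedule.

The analysis rests on two observations. First, a job that takes $d$ time units and $w$ machine-hours in
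the optimal schedule takes at most $d+w/b$ time units on $b$ machines. Along a chain, the terms $d$ add
up to at most the optimum. Second, a job cannot often be on the longest chain while $b$ is small, since
each such event raises the logarithm of its share by an amount proportional to $1/b$. This makes the
terms $w/b$ cost, on average, little more than the optimum as well.

\medskip
\noindent
{\bf Related Work.}
Comparing a schedule with chain length and total machine-hours goes back to Graham~\cite{Graham66};
these two bounds are also the constraints of the linear program in~\cite{MP14}.
Lemma~\ref{lem:job} is a one-job analogue of Brent's bound~\cite{Brent74}.

The idea of letting machines flow along chains is also old. For power functions on series-parallel
graphs, Prasanna and Musicus~\cite{PM96} showed that the optimal allocation is constant for each job
and obeys flow conservation; Guermouche {\em et al.}~\cite{GMSV14} gave a simpler proof.
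Das {\em et al.}~\cite{Das19} study a discrete problem in which resources must be routed along paths.
Monma {\em et al.}~\cite{MSTW90} use the duality of chains and antichains when durations are inversely
proportional to allocations. Repeatedly giving machines to the critical path is the idea of the CPA
heuristic of Radulescu and van Gemund~\cite{RvG01}. Our update has the form of a Frank--Wolfe
step~\cite{FW56}, and the telescoping of logarithms in Lemma~\ref{lem:share} is a standard device in
online learning (see, e.g.,~\cite{OLL17}). We have not seen these ingredients combined into an
approximation guarantee for the \gps\ problem.

If allocations must be both integral and non-preemptive, the problem is a different one, and our
results do not apply to it. There, the ratio $3.292$ of Jansen and Zhang~\cite{JZ12} was recently
improved by Chen~\cite{Chen26} and, to $2.8027$, by Jansen and Ohnesorge~\cite{JO26}, in each case by
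rounding a linear program.

\section{Durations and Machine-Hours}
\label{sec:bounds}

Fix any feasible schedule $A$, and let $T$ be its makespan. This schedule is used only in the analysis.
Let $B_j=\max\{F_i:(i,j)\in E\}$, with $B_j=0$ if $j$ has no predecessor. All of job $j$ is processed
during $[B_j,F_j)$. Define its {\em duration} and its {\em machine-hours} by
$$
d_j=F_j-B_j,\qquad w_j=\int_{B_j}^{F_j}A_t(j)\,dt.
$$
The intervals $[B_j,F_j)$ of the jobs on a chain are disjoint subsets of $[0,T]$, and at most $m$
machines are in use at any time. Hence
\begin{equation}
\label{eq:bounds}
\sum_{j\in C}d_j\le T\quad\text{for every chain }C,\qquad\qquad \sum_{j\in J}w_j\le mT.
\end{equation}

\begin{lemma}
\label{lem:job}
For every job $j$ and every $b\in(0,m]$, we have $s_j/p_j(b)\le d_j+w_j/b$.
\end{lemma}
\begin{proof}
If $a\le b$, then $p_j(a)\le p_j(b)$ by monotonicity. If $a>b$, then $p_j(a)\le (a/b)\,p_j(b)$ by
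concavity and $p_j(0)=0$. In both cases $p_j(a)\le p_j(b)\,(1+a/b)$. Putting $a=A_t(j)$ and integrating
over $[B_j,F_j)$ gives $s_j\le p_j(b)\,(d_j+w_j/b)$.
\end{proof}

\section{Algorithm}
\label{sec:algo}

Let $\eta=\epsilon/(3n)$ and $R=1+\lfloor 9\epsilon^{-2}\,n\ln n\rfloor$. Each job $j$ has a
{\em share} $y_j$, initially $1/n$. For $r=1,\dots,R$, do the following.
\begin{enumerate}
\item Run every job $j$ on
$$
b_j^r=m\cdot\frac{y_j+\eta}{1+n\eta}
$$
machines for $s_j/p_j(b_j^r)$ time units, starting as soon as all its predecessors have finished.
Let $L_r$ be the makespan of this schedule, and let $C_r$ be a longest chain, so that
$L_r=\sum_{j\in C_r}s_j/p_j(b_j^r)$.
\item Add $\eta$ to the share of every job in $C_r$.
\item Divide all shares by $1+\eta$.
\end{enumerate}
Output the shortest of the $R$ schedules. Step~1 is the usual longest path computation in topological
order, so the running time is as stated in Theorem~\ref{thm:concave}.

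\section{Analysis}
\label{sec:analysis}

We first check that the algorithm never uses too many machines.

\begin{lemma}
\label{lem:feasible}
Before and after every iteration, $\sum_{j\in I}y_j\le1$ for every antichain $I$. All $R$ schedules
are feasible.
\end{lemma}
\begin{proof}
Initially the sum is $|I|/n\le 1$. Since $C_r$ contains at most one job of $I$, Step~2 raises the sum
to at most $1+\eta$, and Step~3 brings it back to at most $1$. Consequently
$$
\sum_{j\in I}b_j^r\le m\cdot\frac{1+|I|\eta}{1+n\eta}\le m
$$
for every antichain $I$. In particular $b_j^r\in(0,m]$, so Step~1 is well defined. Its schedule obeys
the precedence constraints by construction. The jobs running at any one time therefore form an
antichain, and so the capacity constraints hold too.
\end{proof}

Next we show that a job is rarely on the longest chain with few machines.

\begin{lemma}
\label{lem:share}
For every job $j$, we have $\displaystyle\sum_{r:\,j\in C_r}\frac{1}{b_j^r}\le\frac{(1+\epsilon)R}{m}$.
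\end{lemma}
\begin{proof}
We follow $\ln y_j$. It starts at $-\ln n$ and, by Lemma~\ref{lem:feasible}, ends at most at $0$.
Each execution of Step~3 lowers it by $\ln(1+\eta)\le\eta$. If $j\in C_r$, then Step~2 raises it by
$$
\int_{y_j}^{y_j+\eta}\frac{dx}{x}\;\ge\;\frac{\eta}{y_j+\eta}\;=\;\frac{\eta}{1+n\eta}\cdot\frac{m}{b_j^r}.
$$
These increases total at most $\eta R+\ln n$. By the choice of $\eta$ and $R$, we have
$n\eta=\epsilon/3$ and $(\ln n)/\eta\le\epsilon R/3$. Thus
\[
\sum_{r:\,j\in C_r}\frac{m}{b_j^r}\le(1+n\eta)\Big(R+\frac{\ln n}{\eta}\Big)
\le\Big(1+\frac{\epsilon}{3}\Big)^2R\le(1+\epsilon)R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Apply Lemma~\ref{lem:job} to every job of every chain $C_r$, and then use~(\ref{eq:bounds}) and
Lemma~\ref{lem:share}:
\begin{equation}
\label{eq:main}
\sum_{r=1}^R L_r\;\le\;\sum_{r=1}^R\sum_{j\in C_r}d_j\;+\;\sum_{j\in J}w_j\sum_{r:\,j\in C_r}\frac1{b_j^r}
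\;\le\;RT+(1+\epsilon)RT.
\end{equation}
So $\min_r L_r\le(2+\epsilon)T$, where $T$ is the makespan of an arbitrary feasible schedule.
The output is feasible by Lemma~\ref{lem:feasible}.
\end{proof}

\section{Analysis for Power Functions}
\label{sec:power}

Only Lemma~\ref{lem:job} needs to be sharpened.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The concave function $x^\gamma$ lies below its tangent at $x=1$, so
$p_j(a)\le p_j(b)\,(1-\gamma+\gamma a/b)$. Integrating as in Lemma~\ref{lem:job} gives
$s_j/p_j(b)\le(1-\gamma)\,d_j+\gamma\,w_j/b$. The two terms of~(\ref{eq:main}) are therefore multiplied
by $1-\gamma$ and $\gamma$, and
$\min_rL_r\le(1-\gamma)T+\gamma(1+\epsilon)T\le(1+\epsilon)T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brent74}
R.~P. Brent.
The parallel evaluation of general arithmetic expressions.
{\em J. ACM}, 21(2):201--206, 1974.

\bibitem{Chen26}
C.-Y. Chen.
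Speedup-aware rounding for scheduling malleable tasks with precedence constraints.
arXiv:2611.15111, 2026.

\bibitem{Das19}
R.~Das {\em et al.}
Data races and the discrete resource-time tradeoff problem with resource reuse over paths.
In {\em SPAA}, 2019. arXiv:1904.09283.

\bibitem{FW56}
M.~Frank and P.~Wolfe.
An algorithm for quadratic programming.
{\em Naval Research Logistics Quarterly}, 3:95--110, 1956.

\bibitem{Graham66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
{\em Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{GMSV14}
A.~Guermouche, L.~Marchal, B.~Simon, and F.~Vivien.
Scheduling trees of malleable tasks for sparse linear algebra.
arXiv:1410.7249, 2014.

\bibitem{JO26}
K.~Jansen and F.~Ohnesorge.
Below three: A 2.8027-approximation for moldable precedence scheduling.
arXiv:2611.25953, 2026.

\bibitem{JZ12}
K.~Jansen and H.~Zhang.
Scheduling malleable tasks with precedence constraints.
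{\em J. Comput. Syst. Sci.}, 78(1):245--259, 2012.

\bibitem{MP14}
K.~Makarychev and D.~Panigrahi.
Precedence-constrained scheduling of malleable jobs with preemption.
In {\em ICALP}, 2014. arXiv:1404.6850.

\bibitem{McN59}
R.~McNaughton.
Scheduling with deadlines and loss functions.
{\em Management Science}, 6(1):1--12, 1959.

\bibitem{MSTW90}
C.~L. Monma, A.~Schrijver, M.~J. Todd, and V.~K. Wei.
Convex resource allocation problems on directed acyclic graphs: Duality, complexity, special cases,
and extensions.
{\em Math. Oper. Res.}, 15(4):736--748, 1990.

\bibitem{OLL17}
L.~Orseau, T.~Lattimore, and S.~Legg.
Soft-Bayes: Prod for mixtures of experts with log-loss.
In {\em ALT}, 2017.

\bibitem{PM96}
G.~N.~S. Prasanna and B.~R. Musicus.
The optimal control approach to generalized multiprocessor scheduling.
{\em Algorithmica}, 15(1):17--49, 1996.

\bibitem{RvG01}
A.~Radulescu and A.~J.~C. van Gemund.
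A low-cost approach towards mixed task and data parallel scheduling.
In {\em ICPP}, 2001.

\bibitem{Svensson11}
O.~Svensson.
Hardness of precedence constrained scheduling on identical machines.
{\em SIAM J. Comput.}, 40(5):1258--1274, 2011.

\end{thebibliography}

\appendix

\section{Integral Allocations and Finite Precision}
\label{ap:impl}

Suppose that the $p_j$ are given at $0,1,\dots,m$ and interpolated linearly. Every integral schedule is
also a fractional one, so it is enough to make our output integral without lengthening it. We use a
wrap-around rule in the style of McNaughton~\cite{McN59}. Cut the schedule at all finishing times, and
consider one piece $[t,t+\Delta)$. Assign to the running jobs disjoint half-open subintervals of $[0,m)$
whose lengths are their allocations $b_j$. At time $t+\theta\Delta$, for $\theta\in[0,1)$, machine
$i\in\{0,\dots,m-1\}$ serves the job whose subinterval contains $i+\theta$, if there is one. Job $j$
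then always has $\lfloor b_j\rfloor$ or $\lceil b_j\rceil$ machines, and has $b_j$ on average. Since
$p_j$ is linear between these two integers, the volume processed in the piece is still
$\Delta\,p_j(b_j)$. The allocations change at most $n$ times within a piece.

For rational $\epsilon$, all shares are rationals of $O(R)$ times the bit length of $\eta$. So for
rational sizes and tabulated functions the algorithm runs exactly, in time polynomial in the input size
and $1/\epsilon$. If the $p_j$ can only be evaluated approximately, as with power functions, Step~1 may
reserve for job $j$ any time between $s_j/p_j(b_j^r)$ and $(1+\epsilon)\,s_j/p_j(b_j^r)$.
Lemmas~\ref{lem:feasible} and~\ref{lem:share} hold for any choice of chains, so this costs only a
further factor $1+\epsilon$, which is absorbed by rescaling $\epsilon$.

\end{document}
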